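\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{theoi}{Theorem}
\newenvironment{pf}{{\bfseries Proof:}}{\ \hfill $\Box$\medskip}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Xalg}{\widetilde{X^{\mathrm{alg}}}}
\newcommand{\Xuniv}{\widetilde{X^{\mathrm{univ}}}}
\newcommand{\G}{\overline{G}}

\begin{document}
\title{Residual Finiteness and the Shafarevich Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A complex space is called {\em holomorphically convex} when it admits a proper holomorphic map to a Stein space. Shafarevich asked whether the universal covering $\Xuniv$ of every complex projective manifold $X$ has this property. When $\Xuniv$ contains no compact subvariety of positive dimension, one says that $\pi_1(X)$ is {\em large}, and the question is whether $\Xuniv$ is Stein.

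Napier \cite{Nap} obtained the first general criteria for surfaces. Campana \cite{Cam94} and Koll\'ar \cite{Kol} constructed a birational version of the expected contraction. Positive answers then came from Hodge theory. Katzarkov \cite{Kat} treated nilpotent fundamental groups, Eyssidieux \cite{Eys} reductive ones, and Eyssidieux, Katzarkov, Pantev and Ramachandran \cite{EKPR} all linear ones. The linear theorem has been extended to K\"ahler manifolds \cite{CCE} and to quasi-projective varieties \cite{BBT}.

The general answer is negative. Two counterexamples appeared in 2026: a surface \cite{OA1}, and a fourfold with large fundamental group \cite{OA2}. The fourfold contains a simple abelian surface whose fundamental group has infinite cyclic image. The induced covering of this surface is a Cousin group, which is not holomorphically convex.

Bogomolov and Katzarkov \cite{BK} had suggested that failures should be sought among groups which are not residually finite, a suggestion repeated in the introduction of \cite{EKPR}. Finitely generated linear groups are residually finite, so it is natural to ask how much of the linear theorem follows from this property alone.

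We show that it excludes the mechanism of \cite{OA2} in all dimensions. If $\pi_1(X)$ is residually finite, then a normal projective variety mapping to $X$ with virtually nilpotent image in $\pi_1(X)$ has a holomorphically convex induced covering. No linear representation of $\pi_1(X)$ has to detect this image. We deduce that $\Xuniv$ is Stein for a class of manifolds which the fourfold of \cite{OA2} would belong to if its group were residually finite.

As in \cite{EKPR}, the proof rests on a strictness statement and a rationality lemma. Here there is no local system on $X$ to which Hodge theory could be applied. We use instead the Galois action on the profinite completion of $\pi_1(X)$, which Arapura and Nori \cite{AN} used to study solvable fundamental groups. Strictness comes from the weights of Frobenius, and rationality from a theorem of Faltings.

Section 1 introduces the Galois action and proves strictness. Section 2 proves the rationality lemma. Sections 3 and 4 prove the two parts of the main theorem, and Section 5 gives some consequences.

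These results are partial. They do not settle the Shafarevich conjecture for residually finite groups, and they complement the linear theorem without containing it. In particular they do not exclude infinite chains of compact curves in $\Xuniv$.

\subsection*{Notations}
\addcontentsline{toc}{subsection}{Notations}

Throughout, $X$ is a connected complex projective manifold, $\Gamma=\pi_1(X)$, and $\widehat\Gamma$ is the profinite completion of $\Gamma$. The {\em algebraic universal covering} is
\[
\Xalg=\Xuniv/\ker(\Gamma\to\widehat\Gamma).
\]
It equals $\Xuniv$ exactly when $\Gamma$ is residually finite.

Varieties are reduced and may be reducible. For a morphism $Z\to X$ from a connected projective variety, $G_Z$ is the image of $\pi_1(Z)$ in $\widehat\Gamma$, and $\widetilde Z\to Z$ is the Galois covering with group $G_Z$. Thus $\widetilde Z$ is a connected component of $Z\times_X\Xalg$.

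\subsection*{Statement of the Main Theorem}
\addcontentsline{toc}{subsection}{Statement of the Main Theorem}

\begin{theoi}\label{main}\
\begin{itemize}
\item[{\bfseries (a)}] Let $Z\to X$ be a morphism from a connected normal projective variety, and assume that $G_Z$ is virtually nilpotent. Then $\widetilde Z$ is holomorphically convex.

More precisely, there are a finite \'etale covering $Z'\to Z$ dominated by $\widetilde Z$, an abelian variety $B$ and a morphism $a:Z'\to B$ with the following properties. The map $a_*:\pi_1(Z')\to\pi_1(B)$ is surjective and factors through $G_{Z'}$. A connected subvariety $F\subset Z'$ is contracted by $a$ if and only if $G_F$ is finite.

\item[{\bfseries (b)}] Assume that $\Xalg$ contains no compact subvariety of positive dimension. Let $\Xalg\to M\to X$ be an intermediate covering which is holomorphically convex, with Cartan--Remmert reduction $\sigma:M\to S$. Assume that the positive-dimensional fibres $F$ of $\sigma$ lie over a discrete subset of $S$, and that each of them is either a curve, or normal with $G_F$ virtually nilpotent. Then $\Xalg$ and $\Xuniv$ are Stein.
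\end{itemize}
\end{theoi}

{\bfseries Remarks.} {\em If $\Gamma$ is residually finite, $G_Z$ is the image of $\pi_1(Z)$ in $\Gamma$, and the first assumption in (b) says that $\Gamma$ is large. The theorem of \cite{EKPR} supplies coverings $M$ for which one can test the hypotheses of (b). For $Z=X$, part (a) recovers the convexity of $\Xuniv$ for virtually nilpotent $\Gamma$ \cite{Kat}.

Both parts become false if $\widehat\Gamma$ and $\Xalg$ are replaced by $\Gamma$ and $\Xuniv$. Indeed, the fourfold of \cite{OA2} maps to an abelian variety, and the map is finite outside the contracted abelian surface.}

\section{The Galois action on $G_Z$}

\subsection{Basic facts}\label{basic}

Let $Z\to X$ be a morphism from a connected projective variety, and let $\G$ be the closure of $G_Z$ in $\widehat\Gamma$. Choose a finitely generated field $k\subset\C$ over which $X$, $Z$, the morphism and a base point are defined. We enlarge $k$ whenever finitely many further varieties, morphisms or points are introduced. Put $\Gal_k=\Gal(\bar k/k)$.

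By \cite{SGA1}, the profinite completions of $\pi_1(Z)$ and $\pi_1(X)$ are the \'etale fundamental groups of $Z_{\bar k}$ and $X_{\bar k}$. The rational base point makes $\Gal_k$ act on both, compatibly with the map between them. Hence $\Gal_k$ acts on $\G$. The action preserves the closed lower central series
\[
\G=\G_1\supset\G_2\supset\cdots .
\]
The induced action on an abelianized \'etale fundamental group is functorial and independent of the base point.

Note that $\Gal_k$ need not preserve $G_Z$, and that $\G$ need not be the profinite completion of $G_Z$. An infinite cyclic group can have infinite closure whose $\ell$-part is finite for every prime $\ell$. For this reason all bounds below have to be uniform in $\ell$.

We use two facts about an abelian variety $J$ over $k$ and its Tate modules $T_\ell J$.

\begin{description}
\item[(W)] (Weil.) Extend $J$ to an abelian scheme over a smooth $\Z$-algebra of finite type with fraction field $k$. A closed point with residue field $\mathbb F_q$ of characteristic $p$ gives a Frobenius element $\phi\in\Gal_k$. For $\ell\neq p$, the characteristic polynomial of $\phi$ on $T_\ell J$ has integer coefficients, does not depend on $\ell$, and has all its roots of modulus $q^{1/2}$. All but finitely many primes occur as $p$.

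\item[(F)] (Faltings, \cite[Chapter VI, \S 3]{Fal}.) The $\Z_\ell$-subalgebra of $\End(T_\ell J)$ generated by $\Gal_k$ has finite index in the commutant of $\End_k(J)$. It equals this commutant for all but finitely many $\ell$.
\end{description}

The following standard lemma reduces the weight computations to curves.

\begin{lem}\label{curve}
Let $F$ be a connected projective variety of positive dimension. There is a connected curve $C$, obtained from finitely many smooth projective curves by identifying finitely many points, and a morphism $C\to F$ which is surjective on fundamental groups. If $F$ is normal, $C$ can be taken smooth.
\end{lem}

\begin{pf}
Let $F^\sharp\to F$ be the disjoint union of projective resolutions of the components of $F$. Choose a point $(u,v)$ in each connected component of $F^\sharp\times_FF^\sharp$. In each component of $F^\sharp$, choose a smooth complete intersection curve through all the chosen points $u,v$ that lie on it. By the Lefschetz theorem its fundamental group surjects onto that of the component. Identifying $u$ with $v$ for each chosen pair gives a connected curve $C$ mapping to $F$.

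The connected covering of $F$ attached to the image of $\pi_1(C)$ has a section over $C$. This section extends uniquely over $F^\sharp$. Its two pull-backs to $F^\sharp\times_FF^\sharp$ agree at one point of each connected component, hence everywhere. So it descends to $F$, and the covering is trivial.

If $F$ is normal, $F^\sharp\to F$ has connected fibres. It is then surjective on fundamental groups, and no identification is needed.
\end{pf}

\subsection{Strictness}

\begin{prop}\label{strict}
Assume that $Z$ is normal and $G_Z$ is nilpotent. Let $F\to Z$ be a morphism from a connected projective variety. If the image of $\pi_1(F)$ in $\G/\G_2$ is finite, then $G_F$ is finite.
\end{prop}

\begin{pf}
We may assume that $F$ and $Z$ have positive dimension. The group $\G$ is nilpotent. It is therefore enough to prove, for $i\geq2$, that finiteness of the image in $\G/\G_i$ implies finiteness of the image in $\G/\G_{i+1}$.

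Replacing $F$ by a finite \'etale covering, we may assume $G_F\subset\G_i$. Take $C\to F$ as in Lemma \ref{curve}, built from smooth curves $C_j$, and take the base point of $Z$ in the image of $C$. We obtain a $\Gal_k$-equivariant homomorphism
\[
\theta:H_1(C,\widehat\Z)\longrightarrow\G_i/\G_{i+1},
\]
and we must show that its image is finite.

Put $J_1=\prod_j\mathrm{Jac}(C_j)$, and let $\Delta$ be the incidence graph of the curves $C_j$ and the glued points. There are exact sequences
\[
0\to T_\ell J_1\to H_1(C,\Z_\ell)\to H_1(\Delta,\Z_\ell)\to0 .
\]
The curves and the points are defined over $k$, so $\Gal_k$ acts trivially on the last term.

Since $Z$ is normal, Lemma \ref{curve} also gives a smooth curve $D$ whose fundamental group surjects onto $\pi_1(Z)$. Put $J_2=\mathrm{Jac}(D)$. The $\ell$-part of $\G/\G_2$ is a quotient of $T_\ell J_2$. Iterated commutators then present the $\ell$-part of $\G_i/\G_{i+1}$ as an equivariant quotient of $(T_\ell J_2)^{\otimes i}$.

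Apply (W) to $J_1$ and $J_2$ at the same closed point. Let $P(t)$ be $t-1$ times the characteristic polynomial of $\phi$ on $T_\ell J_1$. Let $R(t)$ be the characteristic polynomial of $\phi$ on $(T_\ell J_2)^{\otimes i}$. Both lie in $\Z[t]$ and are independent of $\ell\ne p$. The roots of $P$ have modulus $1$ or $q^{1/2}$, while those of $R$ have modulus $q^{i/2}\geq q$. Hence the ideal $(P,R)\subset\Z[t]$ contains a nonzero integer $n$.

For $\ell\neq p$, both $P(\phi)$ and $R(\phi)$ annihilate the $\ell$-part of the image of $\theta$, so $n$ annihilates it too. A second closed point, of different residue characteristic, gives a nonzero integer annihilating the $p$-part. The image of $\theta$ is thus a finitely generated $\widehat\Z$-module of finite exponent, and it is finite.
\end{pf}

\section{Rationality lemma}

No assumption on $G_Z$ is made in this section.

\begin{theo}\label{rat}
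Assume that $Z$ is smooth. Let $J$ be its Albanese variety, and let $\Lambda\subset H_1(J,\Z)$ be the image of
\[
\Lambda'=\ker\bigl(H_1(Z,\Z)\to\G/\G_2\bigr).
\]
Then $\Lambda\otimes\Q=H_1(J_0,\Q)$ for an abelian subvariety $J_0\subset J$.
\end{theo}

\begin{pf}
Put $H=H_1(J,\Z)$, the quotient of $H_1(Z,\Z)$ by its torsion subgroup, and let $e$ be the order of that subgroup. Let $K'$ be the kernel of $H_1(Z,\Z)\otimes\widehat\Z\to\G/\G_2$, and let $K$ be its image in
\[
H\otimes\widehat\Z=\prod_\ell T_\ell J .
\]
By Section \ref{basic}, $K$ is a closed subgroup stable under $\Gal_k$. Hence $K=\prod_\ell K_\ell$, where $K_\ell$ is a $\Z_\ell[\Gal_k]$-submodule of $T_\ell J$.

We have $\Lambda\subset K\cap H$. Conversely, if $u\in H_1(Z,\Z)$ maps into $K$, then $u$ differs from an element of $K'$ by a torsion class, so $eu\in\Lambda'$. Therefore
\[
\Lambda\otimes\Q=(K\cap H)\otimes\Q .
\]

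Let $\mathcal C\subset\End_\Z(H)$ be the commutant of $\End_k(J)$. By flatness, $\mathcal C\otimes\Z_\ell$ is the commutant of $\End_k(J)$ in $\End(T_\ell J)$. By (F), there is a single integer $m\geq1$ such that, for every $\ell$, the set $m\,\mathcal C$ lies in the $\Z_\ell$-algebra generated by $\Gal_k$. Thus $m\,\mathcal C$ preserves $K$. It also preserves $H$. So $\Lambda\otimes\Q$ is a module over $\mathcal C$.

The complex structure of $H\otimes\R=\mathrm{Lie}(J)$ commutes with the endomorphisms of $J$, so it belongs to $\mathcal C\otimes\R$. Hence $\Lambda\otimes\R$ is a complex subspace. Being rational, it is the Lie algebra of an abelian subvariety.
\end{pf}

\begin{coro}\label{alb}
Assume that $Z$ is normal. There is a morphism $a:Z\to B$ to an abelian variety such that $a_*$ is surjective and identifies $\pi_1(B)$ with the image of $G_Z$ in $\G/\G_2$, modulo torsion.
\end{coro}

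\begin{pf}
Let $Z^\sharp\to Z$ be a projective resolution. It is surjective on fundamental groups, so $G_{Z^\sharp}=G_Z$. Apply Theorem \ref{rat} to $Z^\sharp$ and put $B=J/J_0$. Then $\pi_1(B)$ is $H/\Lambda$ modulo torsion, which is the group in the statement.

The fundamental group of a fibre of $Z^\sharp\to Z$ dies in $G_Z$, hence in $\pi_1(B)$. The map from this fibre to $B$ therefore lifts to the vector space covering $B$. The fibre is compact and connected, so the map is constant. Since $Z$ is normal, $Z^\sharp\to B$ descends to $Z$.
\end{pf}

\section{Construction of the Shafarevich morphism}

We prove Theorem \ref{main}(a). The finitely generated group $G_Z$ has a torsion-free nilpotent subgroup of finite index. Let $Z'\to Z$ be the corresponding covering, so that this subgroup is $G_{Z'}$ and $\widetilde{Z'}=\widetilde Z$. Let $a:Z'\to B$ be given by Corollary \ref{alb}, and let $\G$ now denote the closure of $G_{Z'}$.

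Let $F\subset Z'$ be a connected subvariety. If $G_F$ is finite, then $F\to B$ lifts to the universal covering $\C^g$ of $B$, and is constant. Conversely, if $a$ contracts $F$, the image of $\pi_1(F)$ in $\G/\G_2$ is a finitely generated abelian torsion group. Proposition \ref{strict} shows that $G_F$ is finite. In that case $G_F$ is trivial, because $G_{Z'}$ has no torsion.

Put $Z_B=Z'\times_B\C^g$. It is proper over $\C^g$. In the Stein factorization
\[
Z_B\longrightarrow S_B\longrightarrow\C^g
\]
the space $S_B$ is finite over $\C^g$, hence Stein. The covering $\widetilde Z\to Z'$ factors through $Z_B$, and we have just seen that $\widetilde Z\to Z_B$ is trivial over each fibre of $Z_B\to S_B$. Such a fibre is a deformation retract of a neighbourhood. By properness, the covering is trivial over the preimage of a neighbourhood of each point of $S_B$.

Since the fibres are connected, $\widetilde Z\to Z_B$ is the pull-back of a covering $\widetilde S\to S_B$. A covering of a Stein space is Stein \cite{Ste}, and $\widetilde Z\to\widetilde S$ is proper. Hence $\widetilde Z$ is holomorphically convex. \hfill$\Box$

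\section{The Stein property}

We prove Theorem \ref{main}(b). Write $Y=\Xalg$, and let $p:Y\to M$ be the covering. If $S$ is a point, then either $Y$ is an open Riemann surface or part (a) applies to $Z=M$. So we assume $\dim S>0$. Then $\sigma$ is an isomorphism over the complement of a discrete set $\Sigma\subset S$.

The morphism to an abelian variety provided by (a) is only defined on a finite covering of a fibre, and need not extend holomorphically to a neighbourhood. We extend it smoothly and control the error on a neighbourhood which shrinks at infinity. The patching methods follow Napier \cite{Nap} and Demailly \cite{Dem}.

\subsection{Preliminary considerations}\label{prelim}

We write $\Lev u(\xi)=\partial_\xi\partial_{\bar\xi}u$ for the Levi form of $u$ on a vector $\xi$ of type $(1,0)$, and ``psh'' for plurisubharmonic. A manifold with a continuous strictly psh exhaustion function is Stein \cite{Nar}.

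Fix an ample line bundle $L$ on $X$ with a positively curved metric. We measure tangent vectors on all coverings with its curvature form. The sheaf $\sigma_*L^{-1}$ is coherent. Given a compact subset of $M$, Cartan's Theorem A gives finitely many sections $t_j\in H^0(M,L^{-1})$ whose common zeros near this subset lie in $\sigma^{-1}(\Sigma)$. The function
\[
\lambda=\log\sum_j|t_j|^2
\]
is psh. Wherever it is finite, it is smooth and satisfies $\Lev\lambda(\xi)\geq|\xi|^2$.

There is also a smooth exhaustion function $r\geq0$ on $Y$ with bounded Levi form. To construct it, lift to $Y$ a finite partition of unity subordinate to coordinate balls of $X$, and multiply each lifted function by the distance from its support to a base point. The sum of these products is $r$.

\subsection{The neighbourhood of a fibre}

\begin{prop}\label{local}
Every $s\in\Sigma$ has a neighbourhood $D$ such that $(\sigma p)^{-1}(D)$ is Stein.
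\end{prop}

\begin{pf}
Let $F=\sigma^{-1}(s)$. It is finite over its image in $X$, hence projective.

Suppose that $F$ is a curve. Then $p^{-1}(F)$ has no compact irreducible component, so it is Stein. By \cite[Theorem 1.1]{CD}, if a covering is holomorphically convex over a one-dimensional fibre of a proper surjective map, it is so over the preimage of a neighbourhood of the base point. Since $Y$ has no compact subvariety of positive dimension, this proves the proposition for curves.

Suppose now that $F$ is normal and $G_F$ is virtually nilpotent. Part (a) gives a finite \'etale covering $F'\to F$ and a morphism $a:F'\to B=\C^g/\pi_1(B)$. The morphism $a$ is finite, because a contracted curve would give a compact curve in $Y$.

Choose a neighbourhood $N$ of $F$ which deformation retracts onto $F$. The coverings $F'\times_B\C^g\to F'\to F$ extend to coverings $N''\to N'\to N$, and each component of $p^{-1}(N)$ covers $N''$. Embed a neighbourhood of $s$ in an affine space with $s$ at the origin, and let $\varphi$ be the squared norm. Take $D=\{\varphi<c_0\}$ so small that $\sigma^{-1}(\overline D)$ is a compact subset of $N$. Let $U'\subset N'$ and $U''\subset N''$ be the preimages of $D$. By \cite{Ste}, it suffices to show that $U''$ is Stein.

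All estimates below take place over the compact set $\overline{U'}$. The letters $c$ and $C$ denote positive constants.

\medskip
{\em Step 1. A smooth extension of $a$.}
Let $z:F'\times_B\C^g\to\C^g$ be the projection. Cover $\overline{U'}$ by finitely many coordinate balls $V_i$, on each of which the ideal of $F'$ is generated by a tuple $f_i$ of holomorphic functions. Choose smooth functions $\chi_i\geq0$, compactly supported in $V_i$, with sum $1$ near $\overline{U'}$.

Extend $z$ holomorphically on one sheet of $N''$ over $V_i$, and then equivariantly to the other sheets. Call the result $z_i$. The differences $z_i-z_j$ descend to $V_i\cap V_j$ and vanish on $F'$. Put
\[
w=\sum_i\chi_iz_i,\qquad \tau=1+|w|^2,\qquad
\rho=\sum_i\chi_i^2|f_i|^2,\qquad Q(\xi)=\sum_i\chi_i^2|df_i(\xi)|^2 .
\]
The map $w$ is equivariant for the translation action of $\pi_1(B)$. So over $\overline{U'}$ it is proper and has bounded derivatives. It induces a smooth map $w_B$ from a neighbourhood of $\overline{U'}$ to $B$ which extends $a$.

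A holomorphic function $h$ in the ideal of $F'$ satisfies
\[
|h|\leq C\sqrt\rho,\qquad |dh(\xi)|\leq C\bigl(\sqrt{Q(\xi)}+\sqrt\rho\,|\xi|\bigr)
\]
on compact subsets of its domain. Writing locally $w=z_j+\sum_i\chi_i(z_i-z_j)$, we obtain
\begin{equation}\label{e1}
|\partial_{\bar\xi}w|\leq C\sqrt\rho\,|\xi|,\qquad
|\partial_\xi\partial_{\bar\xi}w|\leq C|\xi|\bigl(\sqrt{Q(\xi)}+\sqrt\rho\,|\xi|\bigr).
\end{equation}
It follows that
\begin{equation}\label{e2}
\Lev\tau(\xi)\geq|\partial_\xi w|^2-C|\xi|\sqrt{\tau Q(\xi)}-C\sqrt{\tau\rho}\,|\xi|^2 .
\end{equation}
We also have $|d\tau|\leq C\sqrt\tau$ and $|\Lev\tau(\xi)|\leq C\sqrt\tau\,|\xi|^2$. In particular $\sqrt\tau$ has bounded Levi form.

Expanding $\rho$ and using the Cauchy--Schwarz inequality gives $|d\rho|\leq C\sqrt\rho$ and $\Lev\rho(\xi)\geq\frac12Q(\xi)-C\rho|\xi|^2$. Therefore
\begin{equation}\label{e3}
\Lev(\tau\rho)(\xi)\geq\tfrac12\tau Q(\xi)-C\bigl(\tau\rho+\sqrt{\tau\rho}\bigr)|\xi|^2 .
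\end{equation}

\medskip
{\em Step 2. Positivity along $F'$.}
Since $a$ is finite, there are a finite smooth partition of unity $(\kappa_b)$ on $B$ and smooth functions $v_b$ on $N'$ such that $v_b$ is strictly psh near $a^{-1}(\mathrm{supp}\,\kappa_b)$. Put $v=\sum_b(\kappa_b\circ w_B)\,v_b$.

Consider a point of $F'$ and a vector $\xi\neq0$ with $Q(\xi)=0$. By (\ref{e1}), both $\partial_{\bar\xi}w$ and $\partial_\xi\partial_{\bar\xi}w$ vanish. Hence
\[
\Lev v(\xi)\geq c|\xi|^2-C|\partial_\xi w|\,|\xi| .
\]
For a small fixed $\varepsilon>0$, we thus have $|\partial_\xi w|^2+\varepsilon\Lev v(\xi)>0$ for all such $\xi$. The unit sphere bundle over $F'$ is compact. So there are positive constants $A_0$, $c_1$, $\eta_0$ such that
\begin{equation}\label{e4}
|\partial_\xi w|^2+\varepsilon\Lev v(\xi)+A_0Q(\xi)\geq c_1|\xi|^2
\qquad\text{wherever }\rho\leq\eta_0 .
\end{equation}

\medskip
{\em Step 3. A strictly psh function on a shrinking neighbourhood.}
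Put
\[
\Phi=\tau+\varepsilon\bigl(v-\min\nolimits_{\overline{U'}}v\bigr)+A\tau\rho .
\]
We have
\[
C|\xi|\sqrt{\tau Q}\leq\frac{c_1}{2}|\xi|^2+\frac{C^2}{2c_1}\tau Q .
\]
Fix $A\geq2A_0+C^2/c_1$. Since $\tau\geq 1$, the estimates (\ref{e2}), (\ref{e3}) and (\ref{e4}) give
\[
\Lev\Phi(\xi)\geq\Bigl(\frac{c_1}{2}-C(1+A)\bigl(\tau\rho+\sqrt{\tau\rho}\bigr)\Bigr)|\xi|^2
\]
wherever $\rho\leq\eta_0$. For a small $\eta\in(0,\eta_0)$, the function $\Phi$ is therefore strictly psh on $T=\{\tau\rho<\eta\}$. On this set, $\tau\leq\Phi\leq\tau+C$.

\medskip
{\em Step 4. Patching.}
Take $\lambda$ as in Section \ref{prelim} for the compact set $\sigma^{-1}(\overline D)$. We may assume $\overline D\cap\Sigma=\{s\}$. The Nullstellensatz then gives $\lambda\geq n\log\rho-C$ for some $n\geq1$.

For a large constant $K$, the function $\psi=\sqrt\tau+K\lambda$ is psh, and strictly psh wherever it is finite. On $\{\tau\rho\geq\eta/2\}$ we have
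\[
\psi\geq\sqrt\tau-Kn\log\tau-C .
\]
So there is a constant $K'$ such that $K'e^\psi\geq\tau$ on this set, and $K'e^\psi>\Phi$ on its intersection with $T$. Define
\[
\Psi=
\begin{cases}
\max(\Phi,K'e^\psi)&\text{on }T,\\
K'e^\psi&\text{outside }T.
\end{cases}
\]
This function is continuous and satisfies $\Psi\geq\tau$. It is strictly psh, because it equals $\Phi$ near every zero of $e^\psi$. Thus $\Psi-\log(c_0-\varphi)$ is a continuous strictly psh exhaustion function on $U''$.
\end{pf}

\subsection{General case}

Let $\varphi$ now be a smooth strictly psh exhaustion function on $S$. For $c\notin\varphi(\Sigma)$, put
\[
Y_c=\{\varphi\circ\sigma\circ p<c\}.
\]
We claim that $Y_c$ is Stein.

Take $\lambda$ as in Section \ref{prelim} for the compact set $\{\varphi\circ\sigma\leq c\}$. For $K$ large, $\psi=r+K\lambda$ is psh on $Y_c$, and strictly psh away from the preimage of $\Sigma$.

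Let $s_1,\dots,s_m$ be the points of $\Sigma$ in $\{\varphi<c\}$. Choose neighbourhoods $D_j'\Subset D_j''\Subset D_j$ of $s_j$, with $D_j$ as in Proposition \ref{local}. We arrange that the sets $\overline{D_j''}$ are disjoint and contained in $\{\varphi<c\}$. Let $h_j>0$ be a smooth strictly psh exhaustion function on $(\sigma p)^{-1}(D_j)$.

Over $\{\varphi\leq c\}\setminus\bigcup_jD_j'$ the function $\lambda$ is bounded, so $\psi$ is proper and bounded below there. Consequently there is a smooth convex function $\chi$ on $[0,\infty)$, with $\chi(0)=0$ and $\chi'>0$, such that
\[
\chi(e^\psi)>h_j\qquad\text{over }\overline{D_j''}\setminus D_j',\qquad j=1,\dots,m .
\]
Let $\Psi=\max(\chi(e^\psi),h_j)$ over $D_j''$, and $\Psi=\chi(e^\psi)$ elsewhere. Then $\Psi$ is continuous and strictly psh on $Y_c$. It is proper over $\{\varphi\leq c\}$, since it dominates $h_j$ over $\overline{D_j''}$ and $\chi(e^\psi)$ everywhere. Adding $-\log(c-\varphi)$ gives an exhaustion function of $Y_c$, which proves the claim.

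For $c<c'$, the set $Y_c$ is a sublevel set of a continuous psh function on the Stein manifold $Y_{c'}$. It is therefore Runge in $Y_{c'}$ \cite{Nar}. An increasing union of Stein manifolds, each Runge in the next, is Stein \cite{Ste}. Hence $Y$ is Stein, and so is its covering $\Xuniv$. This completes the proof of Theorem \ref{main}. \hfill$\Box$

\section{Consequences}

\begin{coro}\label{ab}
Let $A\to X$ be a morphism from an abelian variety. The kernel of $\pi_1(A)\to\widehat\Gamma$ has finite index in the fundamental group of an abelian subvariety. In particular, the fundamental group of the fourfold of \cite{OA2} is not residually finite.
\end{coro}

\begin{pf}
Here $\G_2$ is trivial, so the first assertion is Theorem \ref{rat}. In \cite{OA2} the kernel of $\pi_1(A)\to\Gamma$ has rank three. This rank is odd, so that kernel differs from the kernel of $\pi_1(A)\to\widehat\Gamma$.
\end{pf}

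\begin{coro}\label{cyc}
If $Z$ is normal, $G_Z$ is never virtually infinite cyclic.
\end{coro}

\begin{pf}
Otherwise $\pi_1(B)$ would have rank at most one in Theorem \ref{main}(a), so $B$ would be a point. Then $a$ would contract $Z'$, and $G_Z$ would be finite.
\end{pf}

For surfaces, this allows us to replace nilpotence by linearity.

\begin{coro}
Let $Z\to X$ be a morphism from a connected normal projective surface. If $G_Z$ embeds in some $GL_n(\C)$, then $\widetilde Z$ is holomorphically convex.
\end{coro}

\begin{pf}
A resolution of $Z$ has the same group $G_Z$, and its induced covering is a proper modification of the normal space $\widetilde Z$. So we may assume that $Z$ is smooth. By \cite[Theorem A]{Liu}, the covering of a compact K\"ahler surface defined by the kernel of a complex linear representation is holomorphically convex if it does not have two ends. A finitely generated group with two ends is virtually infinite cyclic, which Corollary \ref{cyc} excludes.
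\end{pf}

\begin{coro}
Assume that $\Gamma$ is large, residually finite, and contains no subgroup isomorphic to $\Z^2$. Then every irreducible subvariety of $X$ is of general type.
\end{coro}

\begin{pf}
A subvariety which is not of general type contains a special subvariety of positive dimension, namely a general fibre of its core \cite{Cam04}. Let $Z$ be a resolution of this fibre. The fundamental group of a special compact K\"ahler manifold is virtually abelian \cite{OA3}. Hence $G_Z\subset\Gamma$ is virtually abelian, and it is infinite because $\Gamma$ is large. By Corollary \ref{cyc} its rank is at least two, a contradiction.
\end{pf}

\end{document}
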